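\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\titleformat{\section}{\normalsize\centering}{\thesection.}{1em}{}
\titleformat{\subsection}{\normalsize\centering}{\thesubsection.}{1em}{}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{question}[definition]{Question}

\newcommand{\cP}{\mathcal P}
\newcommand{\RR}{\mathbb R}
\newcommand{\uB}{\Gamma^\infty}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\Ult}{\mathrm{Ult}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\ran}{\mathrm{ran}}
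\newcommand{\lh}{\mathrm{lh}}
\newcommand{\crt}{\mathrm{crt}}
\newcommand{\rest}{\restriction}

\title{A short proof of Partial Tower Sealing over hod mice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sargsyan and Trang showed that if a hod mouse has a strong cardinal and a proper class of Woodin cardinals, then collapsing the successor of its least strong cardinal forces Partial Tower Sealing at every Woodin cardinal. We give a simpler proof, directly from the basic properties of hod pairs. The main step is that countable hulls of the mouse compute the theory of $L(\uB)$, and we obtain it from one Skolem hull of one linear iteration. The proof applies to every strong cardinal, and to every generic embedding whose target is closed under $\omega$-sequences.
\end{abstract}

\section{Introduction}

This paper gives a simpler proof of the main theorem of Sargsyan and Trang's paper \cite{PTS}, stated below as Theorem \ref{thm:main}. The proof uses only standard facts about hod pairs and universally Baire sets, and it yields the more general Theorem \ref{thm:general}.

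For a model $W$, let $\uB_W$ be the collection of its universally Baire sets of reals. We abbreviate $L(\Gamma,\RR)$ to $L(\Gamma)$. The countable stationary tower \cite[Section 2.7]{Larson} is denoted by $\mathbb Q_{<\delta}$.

\begin{definition}[{\cite[Definition 1.1]{PTS}}]\label{def:PTS}
Assume that the Woodin cardinals form a proper class, and let $\delta$ be one of them. \emph{Partial Tower Sealing at $\delta$} asserts the following of every ${<}\delta$-generic extension $W$ of the universe and every $W$-generic $G\subseteq\mathbb Q^W_{<\delta}$, with generic embedding $j_G:W\to M$.
\begin{enumerate}
\item[(1)] $\wp(\RR)\cap L(\uB_W)=\uB_W$.
\item[(2)] The sharps of $\uB_W$ and $\uB_{W[G]}$ exist, and some elementary $l:L(\uB_{W[G]})\to L(j_G(\uB_W))$ fixes each member of $\uB_{W[G]}$ and maps the indiscernibles of the first model, in order, onto those of the second.
\end{enumerate}
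\end{definition}

\emph{Tower Sealing} asks in addition that $\uB_{W[G]}=j_G(\uB_W)$. Both principles are relatives of Woodin's \emph{Sealing}, by which clause (1) holds in all generic extensions and the models $L(\uB)$ of successive extensions embed elementarily into one another, each set going to its canonical extension. Woodin forced Sealing and Tower Sealing from a supercompact cardinal and a proper class of Woodin cardinals \cite[Section 3.4]{Larson}. Sargsyan and Trang \cite{SFI} forced Sealing over hod mice, with a strong cardinal in place of the supercompact one. In \cite{PTS} they showed that Tower Sealing can fail in these extensions, and proved the following.

\begin{theorem}[{\cite[Theorem 1.3]{PTS}}]\label{thm:main}
Let $(\cP,\Psi)$ be an lbr or layered hod pair, where $\cP$ has a strong cardinal and a proper class of Woodin cardinals. If $\kappa$ is the least strong cardinal of $\cP$ and $g\subseteq\Col(\omega,\kappa^+)$ is $\cP$-generic, then in $\cP[g]$ Partial Tower Sealing holds at every Woodin cardinal.
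\end{theorem}

We prove it in the following form.

\begin{theorem}\label{thm:general}
Let $(\cP,\Psi)$ be as in Theorem \ref{thm:main}, let $\kappa$ be any strong cardinal of $\cP$, and let $W$ be a set-generic extension of $\cP$ in which $(\kappa^+)^{\cP}$ is countable.
\begin{enumerate}
\item[(1)] $\wp(\RR)\cap L(\uB_W)=\uB_W$.
\item[(2)] Let $W'$ be a set-generic extension of $W$, and let $j:W\to M$ be an elementary embedding definable in $W'$, where $M$ is transitive and closed under $\omega$-sequences in $W'$. Then there is an elementary $l:L(\uB_{W'})\to L(j(\uB_W))$ which fixes each member of $\uB_{W'}$ and, for each $\xi$, sends the $\xi$-th indiscernible to the $\xi$-th indiscernible.
\end{enumerate}
\end{theorem}

The proof in \cite{PTS} starts from two results of \cite{SFI}: Sealing itself, and a representation of $L(\uB)$ as a derived model. The representation comes from an $\omega\times\omega$ array of countable models, in which genericity iterations alternate with ultrapowers and each step is copied to an iteration of $\cP$. The array is then built twice, once for $W[G]$ and once for $M$, with a common first step. We quote neither result, and we simplify the argument in two places.

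First, the array is replaced by a single Skolem hull of a linear iterate of $\cP$ (Lemma \ref{lem:hull}). One short computation controls this hull. The reals play no part at that stage, and are made generic afterwards in the ordinary way.

Second, we record the outcome as a first-order statement (Theorem \ref{thm:local}): a countable $Q$ which embeds suitably into a level of $\cP$ computes the theory of $L(\uB)$, by a formula that does not mention the embedding. Clause (1) then follows from the usual criterion for universal Baireness. For clause (2), if $\pi$ embeds $Q$ into a level of $\cP$, then $j\circ\pi$ embeds the same $Q$ into the image of that level, so $W'$ and $M$ get the same answer. No second construction is needed.

Several ideas are borrowed. To realize $L(\uB)$ as a derived model at an image of $\kappa$, using hulls that contain $\cP|\kappa^+$, is the idea of \cite{SFI}, and to compare $W[G]$ with $M$ through a common countable model is the idea of \cite{PTS}. M\"uller and Sargsyan \cite{MS} obtain such a representation at a supercompact cardinal by taking successive ultrapowers of the universe, and deduce a generically correct form of Sealing. Lemma \ref{lem:uB} and Corollary \ref{cor:hom} are known in substance (see \cite[Section 11.3]{CPMP}, \cite{GS}, \cite{SFI}), and Lemma \ref{lem:gen} is the familiar $\RR$-genericity iteration (compare \cite{TowerFree}). We include their proofs.

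Section \ref{sec:prelim} states the facts we quote and describes the universally Baire sets of a hod mouse. Section \ref{sec:der} contains the construction, and Section \ref{sec:PTS} proves the two theorems. Section \ref{sec:q} raises a question.

\section{Preliminaries}\label{sec:prelim}

\subsection{Universally Baire sets}

We identify a subset of $\HC$ with its set of codes. A set is \emph{projective in $A$} if it is definable with parameters over $(\HC,\in,A)$. A set of reals is \emph{$\nu$-universally Baire} if it equals $p[T]$ for trees $T,S$ whose projections are complementary after forcing with $\Col(\omega,\nu)$. The projection of $T$ in the extension is its \emph{canonical extension}.

Suppose $\lambda$ is an inaccessible limit of Woodin cardinals and $H\subseteq\Col(\omega,{<}\lambda)$ is generic. Then $\Hom^*_H$ consists of the canonical extensions to $V[H]$ of the sets that are ${<}\lambda$-universally Baire in some $V[H\rest\gamma]$, $\gamma<\lambda$, and $L(\Hom^*_H)$ is the \emph{derived model}.

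We use three standard facts. For the first see \cite{FMW} and the proof of \cite[Lemma 4.1]{DMT}, for the second \cite{DMT}, and for the third \cite[Section 3.1]{Larson}.
\begin{enumerate}
\item[(U1)] Let $B\subseteq\RR$, let $\theta>\nu$ be inaccessible, and let $\dot B\in V_\theta$ be a $\Col(\omega,\nu)$-name. Suppose that for club many countable $X\prec V_\theta$, with uncollapse $\pi:K\to V_\theta$, we have $\pi^{-1}(\dot B)^k=B\cap K[k]$ for all $K$-generic $k\subseteq\Col(\omega,\pi^{-1}(\nu))$. Then $B$ is $\nu$-universally Baire and $\dot B$ names its canonical extension.
\item[(U2)] Let $\lambda\le\mathrm{Ord}$ be a limit of Woodin cardinals. If $A$ is ${<}\lambda$-universally Baire, then so is every $B$ projective in $A$. The definition of $B$ from $A$ also defines the canonical extension of $B$ from that of $A$. This holds in every ${<}\lambda$-generic extension, and in $V[H]$ when $\lambda$ and $H$ are as above.
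\item[(U3)] Let $K,W$ be countable transitive models of $\mathsf{ZFC}$, and let $\lambda$ be inaccessible in $K$. Suppose that $V^K_\beta\in\HC^W$ for all $\beta<\lambda$, and that each real of $W$ is generic over $K$ for a poset in $V_\lambda^K$. Then $\HC^W=\HC^{K[H]}$ for some $K$-generic $H\subseteq\Col(\omega,{<}\lambda)$.
\end{enumerate}

If there is a measurable cardinal, then each pointclass $\Gamma$ has a sharp. So $L(\Gamma)$ has a canonical class $c_0<c_1<\cdots$ of indiscernibles over $\{\Gamma\}\cup\Gamma\cup\RR$, and each of its elements is definable from finitely many of these parameters and indiscernibles. For $A\in\Gamma$ and $x\in\RR$ put
\[
\Th(\Gamma,A,x)=\{\varphi: L(\Gamma)\models\varphi[\Gamma,A,x,c_0,c_1,\dots]\}.
\]
This is a part of $\Gamma^\sharp$.

\subsection{Hod mice}

From now on a \emph{hod pair} is a pair $(R,\Sigma)$ of the same kind as $(\cP,\Psi)$, where $R$ is a countable model of $\mathsf{ZFC}$. We take all generics in the background universe, which by the forcing theorem loses nothing. A generic extension of $R$ carries the predicates of $R$. As usual, large cardinals of $R$ are witnessed by its extender sequence.

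For $\alpha$ inaccessible in $R$, the universe of $R|\alpha$ is $V^R_\alpha$, and its subsets in $R$ belong to $R|\alpha^+$. We write $\Sigma_{R|\alpha}$ for the part of $\Sigma$ acting on stacks based on $R|\alpha$, and $\Sigma^\sigma$ for its pullback under an elementary $\sigma:Q\to R|\alpha$. For an extender $E$ let $\ell(E)=\min\{\lh(E),i_E(\crt(E))\}$.

We need the following properties of a hod pair $(R,\Sigma)$.
\begin{enumerate}
\item[(H1)] \emph{Closure.} Its initial segments of inaccessible height, its pullbacks under elementary maps, and its nondropping iterates with their tail strategies are hod pairs.
\item[(H2)] \emph{Pullback consistency and coherence.} Let $R_\xi$, $F_\xi$, $\Sigma_\xi$ be the models, extenders and tail strategies of a normal tree by $\Sigma$. If $i:R\to R_\xi$ is an iteration map, then $\Sigma=\Sigma_\xi^{\,i}$. If $\xi<\eta$ and $\alpha<\ell(F_\xi)$ is inaccessible in $R_\xi$, then $R_\xi|\alpha=R_\eta|\alpha$, and $\Sigma_\xi$ and $\Sigma_\eta$ agree on this model.
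\item[(H3)] \emph{Generic interpretability.} Let $\delta$ be Woodin and $\alpha<\delta$ inaccessible in $R$, and let $h$ be generic for a poset in $R|\delta$. Then $(R|\delta)[h]$ is closed under $\Sigma_{R|\alpha}$, and the restriction of $\Sigma_{R|\alpha}$ to it is definable over $R[h]$ from $\alpha$ and $\delta$. The defining formula does not depend on $(R,\Sigma)$ or on $h$.
\end{enumerate}
For lbr hod pairs, (H1) and (H2) belong to the basic theory of \cite[Chapter 9]{CPMP}, and (H3) is \cite[Theorem 11.1.1]{CPMP}. That theorem provides a term for collapse extensions. Its proof defines the term in the same way for all pairs, and one passes to other posets by homogeneity. For layered hod pairs see \cite{HMMSC} and \cite{LSA}, where generic interpretability is treated in Chapter 3 and Section 5.2 respectively. As in \cite{PTS}, hod pairs of either kind are understood to satisfy the standing hypotheses under which this theory is developed. Nothing below depends on the choice of hierarchy.

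By iterability, if $R$ has a measurable cardinal above the poset for $h$, then $R[h]$ computes the sharp of each of its pointclasses correctly. So $\Th(\Gamma,A,x)$ has the same value in any two such models.

A strategy $\Lambda$ for a model in $\HC^W$ is \emph{universally Baire in $W$} if $\HC^W$ is closed under $\Lambda$ and $\Lambda\rest\HC^W\in\uB_W$. We use ``${<}\lambda$-universally Baire in $W$'' in the same way, and inside $W$ we write $\Lambda$ for $\Lambda\rest\HC^W$. By (U2), these properties pass to initial segments, and to tails and pullbacks by stacks and maps in $\HC^W$.

We also use Woodin's genericity iterations \cite[Section 7.2]{Outline}. Suppose $\delta$ is Woodin in $R$, $\alpha<\delta$, and $k$ is generic for a poset in $R|\alpha$. Then for each real $x$ there is a countable nondropping normal iteration $i:R\to R'$ by $\Sigma$, based on $R|\delta$ and with critical points above $\alpha$, such that $x$ is generic over $R'[k]$ for a poset of size $i(\delta)$. If $x,k\in W$ and $\Sigma_{R|\delta}$ is ${<}\lambda$-universally Baire in $W$, with $\lambda$ a limit of Woodin cardinals, then the tree on $R|\delta$ can be found in $\HC^W$, because in $W$ this strategy extends to trees of length $\omega_1$.

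\begin{definition}
A \emph{hull} in $R[h]$ is an elementary $\sigma:Q\to R|\alpha$ belonging to $R[h]$, where $\alpha$ is inaccessible in $R$ and $Q$ is transitive and countable in $R[h]$. We call $\alpha$ its \emph{height}.
\end{definition}

Let $\theta$ be inaccessible and above the poset for $h$. In $R[h]$, a countable elementary substructure of $(R|\theta)[h]$ has an uncollapse map of the form $\pi:Q[\bar h]\to(R|\theta)[h]$. Its restriction to $Q$ is a hull, which we also call $\pi$. Bars denote preimages under $\pi$. If $\sigma\in\ran(\pi)$ is a hull, then $\sigma=\pi\circ\bar\sigma$.

\begin{lemma}\label{lem:uB}
Let $(R,\Sigma)$ be a hod pair, let $\lambda\le o(R)$ be a limit of Woodin cardinals of $R$, and let $h$ be generic for a poset in $R|\lambda$.
\begin{enumerate}
\item[(a)] If $\sigma$ is a hull in $R[h]$ of height less than $\lambda$, then $\Sigma^\sigma$ is ${<}\lambda$-universally Baire in $R[h]$, and its canonical extensions are again restrictions of $\Sigma^\sigma$.
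\item[(b)] In $R[h]$, every ${<}\lambda$-universally Baire set is projective in some such $\Sigma^\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Given $\nu<\lambda$, take a Woodin $\delta<\lambda$ above $\nu$, the poset and the height of $\sigma$, and an inaccessible $\theta\in(\delta,\lambda)$. By (H3), $\Sigma^\sigma$ restricts to a strategy in $R[h]$, and the formula of (H3) gives a $\Col(\omega,\nu)$-name $\dot B$ for $\Sigma^\sigma$, defined from $\sigma$ and $\delta$. Let $\pi:Q[\bar h]\to(R|\theta)[h]$ be as above, with $\sigma,\nu,\delta$ in its range. Since $(Q,\Sigma^\pi)$ is a hod pair, (H3) shows that $\pi^{-1}(\dot B)$ names $(\Sigma^\pi)^{\bar\sigma}=\Sigma^\sigma$. Now apply (U1).

(b) Take a Woodin $\delta<\lambda$ above the poset and an inaccessible $\theta\in(\delta,\lambda)$. Let $T,S\in(R|\theta)[h]$ witness that the given set $A=p[T]$ is $\delta$-universally Baire, and take $\pi:Q[\bar h]\to(R|\theta)[h]$ with $T,S,\delta$ in its range.

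Working in $R[h]$, let $i$ be the map of a countable nondropping iteration of $Q$ by $\Sigma^\pi$ above the poset, and let $i'$ be the map of its copy on $R|\theta$. These maps and the copy map lift to the generic extensions. Hence $p[i(\bar T)]\subseteq p[i'(T)]$ and $p[S]\subseteq p[i'(S)]$. The two larger sets are disjoint by absoluteness, so $p[i(\bar T)]\subseteq A$. Symmetrically, $p[i(\bar S)]\cap A=\emptyset$. By a genericity iteration, each real lies in $p[i(\bar T)]\cup p[i(\bar S)]$ for some such $i$. So $A=\bigcup_i p[i(\bar T)]$, which is projective in $\Sigma^\pi$.
\end{proof}

\begin{corollary}\label{cor:hom}
Suppose in addition that $\lambda$ is inaccessible in $R$, and let $H\subseteq\Col(\omega,{<}\lambda)$ be $R[h]$-generic. In $R[h][H]$, the members of $\Hom^*_H$ are exactly the sets projective in some $\Sigma_{R|\beta}$, where $\beta<\lambda$ is inaccessible in $R$.
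\end{corollary}

\begin{proof}
Apply Lemma \ref{lem:uB} and (U2) in each $R[h][H\rest\gamma]$. Once $\gamma>\beta$, the identity map of $R|\beta$ is a hull, and $\Sigma^\sigma$ is projective in $\Sigma_{R|\beta}$ for each hull $\sigma$ of height $\beta$.
\end{proof}

\section{Derived model representation of $\uB$}\label{sec:der}

Fix $(\cP,\Psi)$, $\kappa$ and $W$ as in Theorem \ref{thm:general}. We write $V$ for $\cP$ and $\kappa^+$ for $(\kappa^+)^V$. Call a hull in $W$ \emph{adequate} if its range includes $V|\kappa^+$. Since $V|\kappa^+$ is countable in $W$, this is a club condition.

\begin{definition}
A hod pair $(N,\Lambda)$ \emph{generates $\uB_W$ below $\lambda$} if
\begin{enumerate}
\item[(i)] for each inaccessible $\beta<\lambda$ of $N$, we have $N|\beta\in\HC^W$ and $\Lambda_{N|\beta}$ is universally Baire in $W$;
\item[(ii)] in $W$, each universally Baire set is projective in one of these strategies.
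\end{enumerate}
\end{definition}

The pair need not belong to $W$. We construct it in the background universe, where $W$ is countable.

\begin{lemma}\label{lem:hull}
Let $\pi:Q\to V|\theta$ be an adequate hull in $W$, let $E$ be a total extender on the $Q$-sequence with critical point $\kappa$, and let $\alpha<\ell(E)$ be inaccessible in $Q$. Then there are a hod pair $(N,\Lambda)$ and an elementary $\tau:\Ult(Q,E)\to N$ such that
\begin{enumerate}
\item[(a)] $\tau$ is the identity on $Q|\alpha\cup\{\alpha\}$, and $\Lambda$ agrees with $\Psi^\pi$ on $Q|\alpha$;
\item[(b)] $(N,\Lambda)$ generates $\uB_W$ below $\lambda=\tau(i_E(\kappa))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $Z=\ran(\pi)$, $E_0=\pi(E)$ and $Y_0=Z\cap i_{E_0}(V|\kappa)$. List all hulls in $W$ as $\sigma_n:Q_n\to V|\alpha_n$, for $1\le n<\omega$. For these $n$, choose a total extender $E_n$ on the $V$-sequence with critical point $\kappa$ and $\ell(E_n)>\alpha_n$, and put $Y_n=\ran(\sigma_n)\cup\{\alpha_n\}$. Thus each $Y_n$ is a countable subset of $i_{E_n}(V|\kappa)$ in $W$.

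\medskip\noindent\emph{The iteration.} Let
\[
R_0=V,\qquad R_{n+1}=\Ult(R_n,i_n(E_n)),
\]
and let $R_\omega$ be the direct limit. Here $i_{m,n}:R_m\to R_n$ are the iteration maps and $i_n=i_{0,n}$. This is a normal tree with only one cofinal branch, so it is by $\Psi$. For $n\le\omega$, let $\Psi_n$ be the tail strategy of $R_n$ and let $\kappa_n=i_n(\kappa)$. For $n<\omega$, the map $i_{n,\omega}$ has critical point $\kappa_n$, so $\kappa_\omega=\sup_n\kappa_n$. Also $i_n[Y_n]\subseteq R_{n+1}|\kappa_{n+1}$.

\medskip\noindent\emph{The hull.} For $n\le\omega$ let
\[
X_n=\Big\{i_n(f)(a): f\in Z\text{ is a function on }V|\kappa,\ \ a\in\Big(\bigcup_{m<n}i_m[Y_m]\Big)^{<\omega}\Big\}.
\]
Since $Z\prec V|\theta$ contains the functions needed to choose witnesses, $X_n\prec i_n(V|\theta)$. Each finite part of the iteration is definable in $V$, so for $n<\omega$ the set $X_n$ is in $W$ and is countable there. We claim that
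\begin{equation}\label{eq:end}
X_\omega\cap R_n|\kappa_n=X_n\cap R_n|\kappa_n\qquad\text{for all }n<\omega.
\end{equation}
We have $X_\omega=\bigcup_m i_{m,\omega}[X_m]$, so $X_\omega\cap R_\omega|\kappa_\omega$ is the increasing union of the sets $X_m\cap R_m|\kappa_m$. It therefore suffices to show that each $y\in X_{n+1}\cap R_n|\kappa_n$ lies in $X_n$. Write $y=i_{n+1}(f)(a^\frown i_n(b))$, where $f\in Z$, $a$ is a finite sequence from $\bigcup_{m<n}i_m[Y_m]$, and $b$ is one from $Y_n$. In $V$ define $f':V|\kappa\to V|\kappa$ by
\[
f'(u)=i_{E_n}(f)(u^\frown b)
\]
when this value is defined and lies in $V|\kappa$, and $f'(u)=\emptyset$ otherwise. Then $f'\in V|\kappa^+\subseteq Z$. Since $i_n(i_{E_n}(f))=i_{n+1}(f)$, we get $y=i_n(f')(a)\in X_n$. This proves \eqref{eq:end}.

Let $e:N\to i_\omega(V|\theta)$ be the uncollapse of $X_\omega$, and let $\Lambda=\Psi_\omega^{\,e}$. By (H1), $(N,\Lambda)$ is a hod pair. As $E_0\in Z\prec V|\theta$,
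\[
X_1=Z\cap\Ult(V|\theta,E_0)=\pi[\Ult(Q,E)].
\]
So $\tau=e^{-1}\circ i_{1,\omega}\circ\pi$ embeds $\Ult(Q,E)$ elementarily into $N$, and $e(\lambda)=\kappa_\omega$.

\medskip\noindent\emph{Proof of (a).} By \eqref{eq:end} for $n=1$, on $\Ult(Q,E)|i_E(\kappa)$ the map $\tau$ is the identity and $e$ agrees with $\pi$. By coherence, $\Psi_\omega$ and $\Psi$ agree on $V|\pi(\alpha)$. So their pullbacks agree on $Q|\alpha$.

\medskip\noindent\emph{Proof of (b).} For (i), let $\beta<\lambda$ be inaccessible in $N$, and take $n$ with $e(\beta)<\kappa_n$. By \eqref{eq:end}, $e(\beta)\in X_n$ and $e\rest(N|\beta)$ is the uncollapse of $X_n\cap R_n|e(\beta)$. Hence this map is in $W$ and $N|\beta\in\HC^W$. By coherence, $\Lambda_{N|\beta}$ is the pullback of $\Psi_n$ under this map.

Take a hull $\sigma:K\to V|\theta'$ in $W$ whose range includes $X_n\cup\{E_m:m<n\}$. Form the iterate $K_n$ of $K$ from the preimages of the $E_m$, just as $R_n$ was formed from $V$. The copy map from $K_n$ to $R_n|\theta'$ is $\sigma\rest K_n$, so the tail of $\Psi^\sigma$ at $K_n$ is the pullback of $\Psi_n$ under $\sigma\rest K_n$. Thus $\Lambda_{N|\beta}$ is the pullback of this tail under $\sigma^{-1}\circ e\rest(N|\beta)\in\HC^W$. By Lemma \ref{lem:uB}(a), it is universally Baire in $W$.

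For (ii), each set in $\uB_W$ is projective in some $\Psi^{\sigma_n}$, by Lemma \ref{lem:uB}(b). Since $i_n[Y_n]\subseteq X_\omega$, the map $s=e^{-1}\circ i_n\circ\sigma_n$ embeds $Q_n$ elementarily into $N|\beta$, where $\beta=e^{-1}(i_n(\alpha_n))<\lambda$. We have just seen that $e\rest(N|\beta)\in W$, so $s\in\HC^W$. Pullback consistency and coherence give
\[
\Psi^{\sigma_n}=\Psi_n^{\,i_n\circ\sigma_n}=\Psi_\omega^{\,i_n\circ\sigma_n}=\Lambda^s,
\]
and $\Lambda^s$ is projective in $\Lambda_{N|\beta}$.
\end{proof}

\begin{lemma}\label{lem:gen}
Suppose $(N,\Lambda)$ generates $\uB_W$ below $\lambda$, an inaccessible limit of Woodin cardinals of $N$. Let $\alpha<\lambda$, and let $k\in W$ be $N$-generic for a poset in $N|\alpha$. Then there are a normal iteration $\iota:N\to N^*$ by $\Lambda$, with critical points above $\alpha$, and an $N^*[k]$-generic $H\subseteq\Col(\omega,{<}\iota(\lambda))$ such that
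\[
\HC^{N^*[k][H]}=\HC^W\qquad\text{and}\qquad\Hom^*_H=\uB_W.
\]
\end{lemma}

\begin{proof}
List the reals of $W$ as $x_0,x_1,\dots$, and take Woodin cardinals $\delta_0<\delta_1<\cdots$ of $N$ above $\alpha$ and cofinal in $\lambda$. Put $\delta_{-1}=\alpha$. Build a normal tree by $\Lambda$ in $\omega$ rounds, where round $n$ makes $x_n$ generic by iterating between the current images of $\delta_{n-1}$ and $\delta_n$. By (i), we can do this so that the tree through round $n$, viewed as a tree on $N|\delta_n$, is in $\HC^W$. Let $\iota:N\to N^*$ be the map into the direct limit, and $\Lambda^*$ the tail strategy.

The later rounds have critical points above the image of $\delta_n$. So by (H2), $N^*|\iota(\delta_n)$ with its strategy is an iterate of $(N|\delta_n,\Lambda_{N|\delta_n})$ by a tree in $\HC^W$, and $\Lambda_{N|\delta_n}$ is the pullback of that strategy under the iteration map. Each round acts on a bounded part of the image of the regular cardinal $\lambda$, so $\iota(\lambda)=\sup_n\iota(\delta_n)$. Therefore $(N^*,\Lambda^*)$ generates $\uB_W$ below $\iota(\lambda)$. Each $x_n$ is generic over $N^*[k]$ for a poset of size $\iota(\delta_n)$, so (U3) gives $H$ with $\HC^{N^*[k][H]}=\HC^W$. Corollary \ref{cor:hom} now gives $\Hom^*_H=\uB_W$.
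\end{proof}

We use the two lemmas to compute $\Th(\uB_W,\cdot,\cdot)$ inside a countable model.

\begin{definition}\label{def:d}
Let $Q$ be the model of a hod pair, let $k$ be $Q$-generic, and let $\rho$ be a hull and $x$ a real in $Q[k]$. A total extender $E$ on the $Q$-sequence with critical point $\kappa$ is \emph{long enough} if some Woodin cardinal $\alpha<\ell(E)$ of $Q$ lies above $\kappa$, the rank of the poset for $k$, and the height of $\rho$.

In that case $k$ is generic over $\Ult(Q,E)$, and $\rho,x\in\Ult(Q,E)[k]$. Reflecting $\alpha$ shows that $\kappa$ is a limit of Woodin cardinals in $Q$. So in the ultrapower $i_E(\kappa)$ is an inaccessible limit of Woodin cardinals, below the Woodin cardinal $i_E(\alpha)$. Let $H\subseteq\Col(\omega,{<}i_E(\kappa))$ be generic over $\Ult(Q,E)[k]$, and put
\[
d^{Q[k]}(E,\rho,x)=\Th(\Hom^*_H,\Omega^\rho,x),
\]
computed in $\Ult(Q,E)[k][H]$, where $\Omega$ is the strategy defined there by the formula of (H3).
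\end{definition}

By homogeneity the value does not depend on $H$. So $d^{Q[k]}$ is definable over $Q[k]$, by a fixed formula.

\begin{theorem}\label{thm:local}
Let $\pi:Q\to V|\theta$ be an adequate hull in $W$, let $k\in W$ be $Q$-generic, and let $\rho$ be a hull and $x$ a real in $Q[k]$. If $E$ is long enough, then
\[
\Th(\uB_W,\Psi^{\pi\circ\rho},x)=d^{Q[k]}(E,\rho,x).
\]
\end{theorem}

\begin{proof}
Let $\alpha$ witness that $E$ is long enough. Apply Lemma \ref{lem:hull} and then Lemma \ref{lem:gen}. The map $\iota\circ\tau$ is the identity on $Q|\alpha$, so it lifts to an elementary map from $\Ult(Q,E)[k]$ to $N^*[k]$. The lift fixes $\rho$ and $x$ and sends $i_E(\kappa)$ to $\iota(\lambda)$. By elementarity and (H3) for $(N^*,\Lambda^*)$,
\[
d^{Q[k]}(E,\rho,x)=\Th(\Hom^*_H,(\Lambda^*)^\rho,x),
\]
computed in $N^*[k][H]$. This model has the same $\HC$ as $W$, and $\Hom^*_H=\uB_W$. Finally, $\Lambda^*$ agrees with $\Lambda$, hence with $\Psi^\pi$, on $Q|\alpha$. So $(\Lambda^*)^\rho=\Psi^{\pi\circ\rho}$.
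\end{proof}

\section{Partial Tower Sealing}\label{sec:PTS}

\begin{proof}[Proof of Theorem \ref{thm:general}]
(1) Write $W=V[h]$, and let $B\in L(\uB_W)$ be a set of reals. It is definable from $\uB_W$, a universally Baire set, a real and indiscernibles. So by Lemma \ref{lem:uB}(b) there are a hull $\sigma$, a real $x$ and a formula $\varphi$ such that, in $W$,
\[
B=\{y:\varphi\in\Th(\uB_W,\Psi^\sigma,x\oplus y)\}.
\]
Fix $\nu$. As $\kappa$ is strong, there is an $E$ on the $V$-sequence which is long enough for $\sigma$ and for the poset of $h$ followed by $\Col(\omega,\nu)$. Take an inaccessible $\theta>\lh(E)$. Over $(V|\theta)[h]$, let $\dot B$ be the canonical $\Col(\omega,\nu)$-name for $\{y:\varphi\in d(E,\sigma,x\oplus y)\}$.

Suppose $\pi:Q[\bar h]\to(V|\theta)[h]$ is adequate and has $E,\sigma,x,\nu$ in its range, and $k\in W$ is $Q[\bar h]$-generic for $\Col(\omega,\bar\nu)$. Since $\pi\circ\bar\sigma=\sigma$, Theorem \ref{thm:local}, applied to the generic $\bar h*k$, gives $\pi^{-1}(\dot B)^k=B\cap Q[\bar h][k]$. By (U1), $B$ is $\nu$-universally Baire. As $\nu$ was arbitrary, $B\in\uB_W$.

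\medskip
(2) Write $W'=V[h]$, $\Gamma=\uB_{W'}$ and $\Delta=j(\uB_W)=\uB_M$. The closure of $M$ gives $\HC^M=\HC^{W'}$.

For each inaccessible $\theta$ of $V$, the restriction of $\Psi_{V|\theta}$ to the stacks of countable length in $W$ is a set in $W$, by (H3). Write $j(\Psi)$ for the union of the images of these sets. For hulls of height at most $\theta$, Theorem \ref{thm:local} is a first-order statement about $W$, whose parameters are this set, $V|\theta$ and $\kappa$. So is the universal Baireness of the pullback strategies. Hence both hold in $M$, of $j(V|\theta)$ and $j(\Psi)$. Note that $j$ fixes $\kappa$, $V|\kappa^+$ and each element of $V|\kappa^+$, since these belong to $\HC^W$.

Let $\sigma$ be a hull and $x$ a real in $W'$. Choose $E$ on the $V$-sequence long enough for $h$ and $\sigma$, and an inaccessible $\theta>\lh(E)$. In $W'$, take an adequate $\pi:Q[\bar h]\to(V|\theta)[h]$ with $E,\sigma,x$ in its range. By the closure of $M$, the map $j\circ\pi:Q\to j(V|\theta)$ belongs to $M$, and it is an adequate hull there. Apply Theorem \ref{thm:local} to $\pi$ in $W'$ and to $j\circ\pi$ in $M$:
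\begin{equation}\label{eq:same}
\Th(\Gamma,\Psi^\sigma,x)=d^{Q[\bar h]}(\bar E,\bar\sigma,x)=\Th(\Delta,j(\Psi)^{j\circ\sigma},x).
\end{equation}

One of the formulas decided by these theories says that $x$ codes a stack according to the strategy. So $\Psi^\sigma$ and $j(\Psi)^{j\circ\sigma}$ coincide on $\HC^{W'}$, and in particular $\Psi^\sigma\in\Delta$. By Lemma \ref{lem:uB}(b), any finite tuple $\vec A$ from $\Gamma\cup\RR^{W'}$ is definable over $(\HC^{W'},\in,\Psi^\sigma)$ from $x$, for some $\sigma$ and $x$. Hence $\Gamma\subseteq\Delta$, and \eqref{eq:same} gives
\[
L(\Gamma)\models\varphi[\Gamma,\vec A,c_{\xi_1},\dots,c_{\xi_m}]\iff L(\Delta)\models\varphi[\Delta,\vec A,c'_{\xi_1},\dots,c'_{\xi_m}]
\]
for all $\varphi$ and all $\xi_1<\dots<\xi_m$, where $c_\xi$ and $c'_\xi$ are the indiscernibles of the two models. Every element of $L(\Gamma)$ is the value of a definable term $t$ at such arguments. Therefore
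\[
l\big(t^{L(\Gamma)}(\Gamma,\vec A,c_{\xi_1},\dots,c_{\xi_m})\big)=t^{L(\Delta)}(\Delta,\vec A,c'_{\xi_1},\dots,c'_{\xi_m})
\]
is a well-defined elementary embedding. It fixes each member of $\Gamma$ and sends $c_\xi$ to $c'_\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\delta$ be Woodin in $\cP[g]$, let $W$ be a ${<}\delta$-generic extension of $\cP[g]$, and let $G\subseteq\mathbb Q^W_{<\delta}$ be $W$-generic. Since $\delta$ is still Woodin in $W$, the target of $j_G$ is transitive and closed under $\omega$-sequences in $W[G]$ \cite[Section 2.7]{Larson}. The required sharps exist because $W$ and $W[G]$ have measurable cardinals. Theorem \ref{thm:general}, with $W'=W[G]$ and $j=j_G$, gives the rest of Definition \ref{def:PTS}.
\end{proof}

\begin{remark}
The same argument reproves the theorem of \cite{SFI} that Sealing holds in $\cP[g]$. Let $W\subseteq W'$ be successive generic extensions of $\cP[g]$, and let $\sigma,x\in W$. Choose $\pi$ as in the proof of (2), but in $W$, and apply Theorem \ref{thm:local} to it in both models. This gives $\Th(\uB_W,\Psi^\sigma,x)=\Th(\uB_{W'},\Psi^\sigma,x)$. Define an embedding on terms as before. By Lemma \ref{lem:uB} and (U2), it sends each universally Baire set to its canonical extension.
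\end{remark}

\section{Questions}\label{sec:q}

Sargsyan and Trang derive Sealing from Partial Tower Sealing at suitable Woodin cardinals \cite[Section 3]{PTS}. Over hod mice both principles follow from Theorem \ref{thm:local}. For Sealing one only needs parameters from $W$, whereas Partial Tower Sealing also concerns sets that first appear in $W[G]$. We do not know whether this makes a difference in general.

\begin{question}
Assume Sealing and a proper class of Woodin cardinals. Must Partial Tower Sealing hold at every Woodin cardinal?
\end{question}

\end{document}
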